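# In almost every base, every number has boundedly many or continuum many expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for Lebesgue almost every $q\in(1,2)$ there is an integer $K$ such that every $x\in[0,1/(q-1)]$ has either fewer than $K$ or continuum many expansions in base $q$ with digits $0,1$. In particular, the set $\mathcal B_{\aleph_0}$ of bases in which some number has exactly $\aleph_0$ expansions is null. This answers in the negative Sidorov's question whether it contains an interval. Above the tribonacci number we determine the Hausdorff dimension of $\mathcal B_{\aleph_0}$ in every interval. The main step is a theorem saying that, for typical contraction ratios, subcritical self-similar codings with a Sidon digit set are boundedly finite-to-one.

## 1. Introduction

For $q>1$ put $\pi_q(\omega)=\sum_{i\ge1}\omega_iq^{-i}$. If $q\in(1,2]$, an *expansion* of $x\in[0,1/(q-1)]$ is a sequence $\omega\in\{0,1\}^{\mathbb N}$ with $\pi_q(\omega)=x$. A basic problem is to decide how many expansions a number can have in a given base. For $k\in\mathbb N\cup\{\aleph_0\}$ let
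$$\mathcal B_k=\{q\in(1,2):\text{ some }x\text{ has exactly }k\text{ expansions in base }q\}.$$

### Previous results

Unique expansions are well understood. Let $\mathcal U_q$ be the set of numbers with a unique expansion, $\mathbf U_q$ the set of their expansions, and $d(q)=\dim_H\mathcal U_q$. Write $h$ for topological entropy and $q_{KL}\approx1.787$ for the Komornik–Loreti constant. We use the following result of [GS, KKL, AK2].

**(F)** *We have $d(q)=h(\mathbf U_q)/\log q$. The function $d$ is continuous on $(1,2]$, vanishes on $(1,q_{KL}]$, satisfies $0<d<1$ on $(q_{KL},2)$, and $d(2)=1$.*

Allaart and Kong [AK1] found the dimension, in every interval, of the set of bases in which $1$ has a unique expansion.

Much less is known about multiple expansions. Below the golden ratio, every interior point has continuum many expansions [EJK]. Every $\mathcal B_k$ is nonempty [EHJ, EJ]. Let $q_T\approx1.839$ be the tribonacci number, the real root of $q^3=q^2+q+1$.

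* Sidorov [Si] proved that for transcendental $q<q_{KL}$ every number has one or continuum many expansions, and that $[q_T,2)\subset\mathcal B_2$. He asked whether $\mathcal B_{\aleph_0}$ contains an interval.
* For finite $k\geq 3$, Baker and Bender [BB] found intervals in $\mathcal B_k$ accumulating at $2$. They question the proof of the assertion in [Si] that $\mathcal B_k$ contains a left neighbourhood of $2$.
* Komornik and Kong [KK] proved that $\mathcal B_2$ is closed and has local dimension at most $2d(q)$ at $q$. This bound is vacuous on $[q_T,2)$.
* Baker and Zou [BZ] proved that for almost every $q>q_{KL}$, the numbers with exactly $k$ expansions, $2\le k<\infty$, form a set of dimension at most $\max\{0,2d(q)-1\}$.
* The smallest elements of the sets $\mathcal B_k$ are studied in [Si, BS, Ba, ZK]. Baker and Sidorov [BS] asked for the topology of $\mathcal B_k$ and of $\bigcap_k\mathcal B_k$.

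These results leave open whether a typical base in $[q_T,2)$ belongs to all the sets $\mathcal B_k$.

### New results

**Theorem A.** *For every $b<2$ there are $K\in\mathbb N$ and a meagre set $E\subset(1,b]$ with $\dim_HE<1$ such that, for every $q\in(1,b]\setminus E$, every number has either fewer than $K$ or $2^{\aleph_0}$ expansions in base $q$.*

By [BB], $K$ cannot be chosen independently of $b$. The next theorem gives the exact size of the exceptional set. Put $\mathcal B_{\ge K}=\mathcal B_{\aleph_0}\cup\bigcup_{k\ge K}\mathcal B_k$.

**Theorem B.** *Let $1<a<b<2$.*

1. *$\lim_{K\to\infty}\dim_H(\mathcal B_{\ge K}\cap[a,b])\le\max_{[a,b]}d$.*
2. *If $a\ge q_T$, then $\dim_H(\mathcal B_k\cap[a,b])\ge\max_{[a,b]}d$ for every $k\in\{2,3,\dots\}\cup\{\aleph_0\}$.*

*Consequently, for $q_T\le a<b<2$,*
$$\dim_H(\mathcal B_{\aleph_0}\cap[a,b])=\lim_{k\to\infty}\dim_H(\mathcal B_k\cap[a,b])=\max_{q\in[a,b]}\dim_H\mathcal U_q .$$

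Together with (F), these theorems immediately give the following.

**Corollary.**

1. *$\mathcal B_{\aleph_0}$ is Lebesgue null and meagre, so it contains no interval. It is dense in $[q_T,2]$ and has Hausdorff dimension $1$.*
2. *The set of bases lying in infinitely many $\mathcal B_k$ is null and meagre. The measure of $\mathcal B_k$ tends to $0$ as $k\to\infty$.*
3. *Every $\mathcal B_k$ is dense in $[q_T,2]$. Unlike $\mathcal B_2$, the set $\mathcal B_k$ is not closed in $(1,2)$ when $k$ is large.*

The upper bounds come from a general theorem. A set $D\subset\mathbb Z$ is a *Sidon set* if each nonzero integer is a difference of two elements of $D$ in at most one way. Examples are $\{0,1\}$ and $\{0,1,3\}$. A *subshift* is a nonempty closed set $\Sigma\subset D^{\mathbb N}$ with $\sigma\Sigma\subset\Sigma$, where $\sigma$ is the shift.

**Theorem C.** *Let $D\subset\mathbb Z$ be a finite Sidon set, $\Sigma\subset D^{\mathbb N}$ a subshift, and $e^{h(\Sigma)}<a<b$. Let $E_K$ be the set of $q\in[a,b]$ for which some $K$ distinct sequences in $D^{\mathbb N}$, each having a tail in $\Sigma$, have the same image under $\pi_q$. For every $\varepsilon>0$ there is $K$ such that*
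$$\dim_HE_K\le\frac{h(\Sigma)}{\log a}+\varepsilon .$$

For example, for almost every $q>3$ the coding map of the self-similar set $\pi_q(\{0,1,3\}^{\mathbb N})$ is boundedly finite-to-one. Simon and Xiao [SX] recently showed that in transversal families the parameters with an infinite fibre are dense among those with overlaps, and bounded their dimension from below. Theorem C gives a complementary upper bound for Sidon digit sets.

### Method

Having $k$ expansions imposes $k-1$ equations, while there is only one parameter. The usual transversality argument exploits just one of these equations. Instead we linearize in $q$. At small scales the solutions then lie in a two-dimensional slice of a $k$-fold product of Cantor sets (§5). We reduce the size of such slices to that of extremely thin slices (§2). For generic $q$ (§3), thin slices are algebraically constrained, and we count their points combinatorially (§4). The lower bound is proved in §6.

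Proposition 2.1 is an $L^\infty$ variant of theorems of Hochman [H1, H2], Shmerkin [Sh] and Corso–Shmerkin [CS], and the idea of saturation along lines is theirs. We need it with no separation hypothesis, and give a direct proof using mutual information. Gaussian smoothing of entropy was used in this area in [BV]. Turning very close coincidences into linear dependence, as in §4, is in the spirit of [Ra]. Section 6 builds on the thickness argument and the "ladder" branching of [Si]; compare also [SX].

## 2. From slices to thin slices

Let $\mathcal A$ be a finite set, let $t_\alpha\in\mathbb R^k$ for $\alpha\in\mathcal A$, let $0<\rho<1$, and put $\chi=\log(1/\rho)$. For a finite or infinite word $w$ over $\mathcal A$ let $S(w)=\sum_i\rho^{i-1}t_{w_i}$. Fix $C_0$ with $|S(w)|\le C_0$ for all $w$. For a linear subspace $V$ put
$$N_V(n,r)=\max_{z\in\mathbb R^k}\#\{w\in\mathcal A^n:\operatorname{dist}(S(w),z+V)\le r\},\qquad N_V(n)=N_V(n,\rho^n).$$
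Covering balls by smaller balls, and using $S(ww')=S(w)+\rho^{|w|}S(w')$, we get
$$N_V(n,Cr)\le(3C)^kN_V(n,r)\quad(C\ge1),\qquad N_V(n+l)\le C_1N_V(n)N_V(l),\tag{2.1}$$
with $C_1$ independent of $V$. Hence
$$\beta(V):=\lim_n\tfrac1n\log N_V(n)=\inf_n\tfrac1n\log (C_1N_V(n))$$
exists and is nonnegative.

**Proposition 2.1.** *For every subspace $W$ there is a subspace $V\supset W$ such that*

1. *$\beta(V)\ge\beta(W)+(\dim V-\dim W)\chi$;*
2. *$\limsup_n\frac1n\log N_V(n,\rho^{Rn})\ge\beta(V)$ for every $R\in\mathbb N$.*

### An estimate at one scale

We write $H$ for Shannon entropy and $I$ for mutual information; see [CT] for their standard properties. For $x\in\mathbb R^m$, let $[x]_j$ be the half-open cube of the grid $\rho^j\mathbb Z^m$ containing $x$. The letters $Z,Z_1,Z_2$ denote standard Gaussian vectors, independent of each other and of the given variables. The Gaussian channel bound states that, for any function $c$,
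$$I(Q;Q+sZ\mid\zeta)\le\frac{\mathbb E|Q-c(\zeta)|^2}{2s^2}.\tag{2.2}$$

Let $U,Y$ be finitely valued random vectors in $\mathbb R^m$, and let $X=U+Y$. Put
$$\phi_X(j)=I(X+\rho^jZ;U),\qquad\phi_Y(j)=I(Y+\rho^jZ;U).$$
Both are nondecreasing in $j$, by the data processing inequality. Moreover
$$\phi_X(j)=I([X]_j;U)+O_m(1),\tag{2.3}$$
and likewise for $Y$. Indeed, $I(X+\rho^jZ;U\mid[X]_j)\le m/2$ by (2.2). In the other direction, $H([X]_j\mid X+\rho^jZ)=O_m(1)$, because an integer vector with bounded second moment has bounded entropy.

Call $G\subset\mathbb R^m$ *$(r,A,T)$-sparse* if every line segment of length $Tr$ meets the open $Ar$-neighbourhood of $G$ in a set of length at most $Tr/4$.

**Lemma 2.2.** *There is $C_*=C_*(m,\rho)$, and for every $b\in\mathbb N$ there is $A=A(m,b)$, with the following property. Let $j\le M$ be integers, let $p\in\mathbb N$ satisfy $\rho^{2p}\le\frac12$, let $T\ge A$, and let $G$ be $(\rho^j,A,T)$-sparse. Then*
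$$H\big([U]_{j+b}\mid[U]_j,[X]_M\big)\le C_*\Big(1+b\,\mathbb P(X\notin G)+bT\rho^{-b}\sqrt{\iota_j}\Big),$$
*where $\iota_j=\phi_X(j)-\phi_X(j-p)+\phi_Y(j)-\phi_Y(j-p)+m\rho^{2p}$.*

*Proof.* By rescaling assume $j=0$, and write $\iota=\iota_0$. Choose $A\ge4\sqrt m$ with $\mathbb P(|Z|\ge A/2)\le1/b$. Let $s^2=\rho^{-2p}-1\ge\rho^{-2p}/2\ge1$, and put
$$X'=X+Z,\quad Y'=Y+Z,\quad X''=X'+sZ_1,\quad Y''=Y'+sZ_2,\quad\xi=([U]_0,X'',Y'').$$

*Approximate invariance.* By the chain rule,
$$I(X';U\mid\xi)\le I(X';U\mid[U]_0,X'')+I(Y'';U\mid[U]_0,X'',X').$$
Since $[U]_0$ is a function of $U$, the first term is at most $I(X';U\mid X'')=\phi_X(0)-\phi_X(-p)$. Since $Y''-X'=-U+sZ_2$, the second is at most $m/(2s^2)\le m\rho^{2p}$ by (2.2). Thus $I(X';U\mid\xi)\le\iota$. Symmetrically, $I(Y';U\mid\xi)\le\iota$.

Let $\theta_\xi,\theta'_\xi$ be the conditional laws of $X',Y'$ given $\xi$, and write $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$. By the inequalities of Pinsker and Jensen, further conditioning on $U$ changes each of these laws by at most $\sqrt{\iota/2}$ on average. As $X'=Y'+U$, we get $\mathbb E\|\theta_\xi-\theta'_\xi*\delta_U\|\le\sqrt{2\iota}$.

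Let $\tilde U$ be a conditionally independent copy of $U$ given $\xi$, and let $v=U-\tilde U$. Then $|v|\le\sqrt m$ and
$$\mathbb E\|\theta_\xi-\theta_\xi*\delta_v\|\le3\sqrt\iota .$$

*Use of sparseness.* Let $G'$ be the open $A/2$-neighbourhood of $G$. Suppose $|v|\ge\rho^b$, and let $t=\lfloor T/|v|\rfloor\ge3T/(4|v|)$. If $z+iv\in G'$, then the segment from $z+iv$ to $z+(i+1)v$ lies in the $A$-neighbourhood of $G$. So for each $z$, at most $T/(4|v|)\le t/3$ of the points $z+iv$, $0\le i<t$, lie in $G'$. Integrating over $z$ gives
$$\theta_\xi(G')\le\tfrac13+T\rho^{-b}\|\theta_\xi-\theta_\xi*\delta_v\|\qquad\text{whenever }|v|\geq\rho^b.$$
Also $\mathbb E[1-\theta_\xi(G')]=\mathbb P(X'\notin G')\le\mathbb P(X\notin G)+1/b$. Therefore
$$\tfrac23\,\mathbb P(|v|\ge\rho^b)\le\mathbb P(X\notin G)+1/b+3T\rho^{-b}\sqrt\iota .\tag{2.4}$$

*Conclusion.* Splitting according to whether $|v|<\rho^b$,
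$$H([U]_b\mid\xi)=H([U]_b\mid\xi,\tilde U)\le\log2+m\log3+\mathbb P(|v|\ge\rho^b)\,m\log(3\rho^{-b}).\tag{2.5}$$
Finally, $\zeta=([U]_0,[X]_M)$ determines $X$ and $Y$ up to bounded error. Applying (2.2) to $Q=(X',Y')$ gives $I(U;X'',Y''\mid\zeta)=O_m(1)$. Hence $H([U]_b\mid\zeta)\le H([U]_b\mid\xi)+O_m(1)$. Combine this with (2.4) and (2.5). ∎

### Proof of Proposition 2.1

Choose $V\supset W$ of maximal dimension satisfying (1). If $V=\mathbb R^k$, then (2) is trivial. Otherwise project everything to $V^\perp\cong\mathbb R^m$. We may thus assume that $V=0$ and, writing $\beta=\beta(0)$, that $\beta(\ell)<\beta+\chi$ for every line $\ell$ through the origin.

This inequality is uniform: there are $C,\eta>0$ with
$$N_\ell(l)\le Ce^{(\beta+\chi-2\eta)l}\quad\text{for all lines }\ell\text{ and all }l.\tag{2.6}$$
Indeed, given $\ell$, choose $n$ with $6^mC_1N_\ell(n)<e^{(\beta+\chi)n}$. All lines $\ell'$ near $\ell$ satisfy $N_{\ell'}(n)\le N_\ell(n,2\rho^n)\le6^mN_\ell(n)$. So (2.1) gives (2.6) near $\ell$, and compactness gives it everywhere.

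Suppose (2) fails. Then there are $R\ge2$ and $\kappa>0$ with
$$N_0(n,\rho^{Rn})\le e^{(\beta-3\kappa)n}\quad\text{for all large }n.\tag{2.7}$$
Choose $b$ with $C_*R/b\le\kappa/2$, and let $A=A(m,b)$ and $\delta=\kappa/(2C_*b)$. Then choose $\tau\in(0,1)$ with
$$\tau m\chi<\kappa,\qquad\tau(1+m\chi)R<\eta\delta.$$

**Step 1: sparse sets.** Let $C_2=C_0+\sqrt m+2$ and
$$g_j(z)=\#\{w\in\mathcal A^j:|S(w)-z|\le C_2\rho^j\}.$$
Fix a large integer $l$, so that in particular $(C_2+2A)\rho^l\le1$, and put $T=\rho^{-l}\geq A$. For $j\ge l$, the prefix of length $j-l$ of a word counted by $g_j(z)$ is counted by $g_{j-l}(z)$. Hence, if $l$ is large enough,
$$g_j(z)\le N_0(l,C_2\rho^l)\,g_{j-l}(z)\le e^{(\beta+\tau)l}g_{j-l}(z).\tag{2.8}$$
We claim that, for $l$ large enough, the set
$$G_j=\{z:g_j(z)>e^{(\beta-\eta)l}g_{j-l}(z)\}$$
is $(\rho^j,A,T)$-sparse for all $j\geq l$.

Let $\Gamma$ be a segment of length $\rho^{j-l}$ with direction $\ell$. Let $z_1,\dots,z_s$ be a maximal $3C_2\rho^j$-separated family of points of $G_j$ within $A\rho^j$ of $\Gamma$. We may assume $s\ge1$. The sets of words counted by the $g_j(z_i)$ are disjoint and nonempty. Let $\Omega$ be the set of all their prefixes of length $j-l$. For every $u\in\Omega$ and every $i$,
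$$|S(u)-z_i|\le(C_0+1)\rho^{j-l}+(C_2+2A)\rho^j\le C_2\rho^{j-l}.$$
So $g_{j-l}(z_i)\ge|\Omega|$, and
$$s\,e^{(\beta-\eta)l}|\Omega|\le\sum_ig_j(z_i)\le|\Omega|\,N_\ell\big(l,(A+C_2)\rho^l\big).$$
By (2.1) and (2.6), $s\le C'e^{-\eta l}T$ with $C'$ independent of $l$, $j$ and $\Gamma$. The part of $\Gamma$ in the $A\rho^j$-neighbourhood of $G_j$ has length at most $2s(A+3C_2)\rho^j$. For large $l$ this is at most $T\rho^j/4$, proving the claim.

From now on, implied constants may depend on everything except the word lengths $n,n'$.

**Step 2: an extremal random word.** For a random word $w\in\mathcal A^n$ let
$$\Psi(w)=H(w)-(1-\tau)H([S(w)]_n),$$
and let $\Phi_n$ be the maximum of $\Psi$ over all laws on $\mathcal A^n$. The uniform law on the words in the most populated cube shows that $\Phi_n\ge\beta n-O(1)$. Also, since $S(w)$ is bounded,
$$H(w\mid[S(w)]_n)\ge\Psi(w)-\tau m\chi n-O(1).\tag{2.9}$$

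Consider a random word $ww'$ with $|w|=n$ and $|w'|=n'$. Put
$$M=n+n',\quad U=S(w),\quad Y=\rho^nS(w'),\quad X=U+Y,$$
and $x=[X]_M$, $y=[Y]_M$, $u=[U]_n$. Then $H(u\mid x)=O(1)$ and $H(x\mid w)=H(y\mid w)+O(1)$. Hence
$$H(x)=H(u)+I(x;w\mid u)+H(y)-I(y;w)+O(1).$$
Since $y$ is a function of $w'$, we also have $H(ww')\le H(w)+H(w')-I(y;w)$. Together these give
$$\Psi(ww')\le\Psi(w)+\Psi(w')-(1-\tau)I(x;w\mid u)-\tau I(y;w)+O(1).\tag{2.10}$$
In particular $\Phi_n$ is subadditive up to a constant, so $\Phi_n/n$ converges to a limit that is at least $\beta$.

Now let $n$ be a large multiple of $b$, let $M=Rn$, and let $ww'$ attain $\Phi_M$. By (2.10),
$$I(x;w\mid u)=o(n),\qquad I(y;w)=o(n),\qquad\Psi(w)\ge\beta n-o(n).\tag{2.11}$$

**Step 3: three estimates.** First, by (2.9) and (2.11),
$$H(w\mid x)\ge H(w\mid u)-I(x;w\mid u)\ge(\beta-\tau m\chi)n-o(n).$$
By (2.7), $H(w\mid[U]_M)\le(\beta-3\kappa)n+O(1)$. So for large $n$,
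$$H([U]_M\mid x)\ge2\kappa n.\tag{2.12}$$

Second, let $n_x$ be the number of words in $\mathcal A^M$ that $S$ maps into the cube $x$. For $j\le M$ their prefixes of length $j$ are counted by $g_j(X)$, so $g_j(X)\ge n_x|\mathcal A|^{j-M}>0$. Telescoping, and using (2.8) and the definition of $G_j$,
$$l\log n_x-O(1)\le\sum_{j=l}^M\log\frac{g_j(X)}{g_{j-l}(X)}\le l\Big((\beta+\tau)M-\eta\,\#\{l\le j\le M:X\notin G_j\}\Big).$$
By (2.9), $\mathbb E\log n_x\ge H(ww'\mid x)\ge(\beta-\tau m\chi)M-O(1)$. So for large $n$,
$$\sum_{j=n}^M\mathbb P(X\notin G_j)\le\delta n.\tag{2.13}$$

Third, fix $p$ with $\rho^{2p}\le\frac12$. The cubes $[X]_{n-p}$ and $u$ determine each other up to boundedly many choices, so (2.3) gives $\phi_X(n-p)=H(u)+O(1)$. By (2.3) and (2.11), $\phi_X(M)\le H(u)+o(n)$ and $\phi_Y(M)=o(n)$. Telescoping the monotone sequences $\phi_X,\phi_Y$ gives
$$\sum_{j=n}^M\iota_j\le m\rho^{2p}Rn+o(n).\tag{2.14}$$

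**Step 4: contradiction.** By the chain rule,
$$H([U]_M\mid x)\le H(u\mid x)+\sum_{j=n,\,n+b,\,\dots,\,M-b}H([U]_{j+b}\mid[U]_j,x).$$
Apply Lemma 2.2 with $G=G_j$ to each term. By (2.12)–(2.14) and Cauchy–Schwarz,
$$2\kappa n\le\frac{C_*Rn}b+C_*b\delta n+C_*bT\rho^{-b}\sqrt m\,\rho^pRn+o(n).$$
The first two terms total at most $\kappa n$. Dividing by $n$, and letting $n\to\infty$ and then $p\to\infty$, we get $2\kappa\le\kappa$. This is a contradiction. ∎

## 3. Generic contraction ratios

From now on $X$ denotes an indeterminate.

**Lemma 3.1.** *Let $0<r_1<r_2<1$ and $B\ge1$. There are $Z\in\mathbb N$ and $c>0$ with the following property. Let $f$ be holomorphic in the unit disc, with $|f(0)|\ge1$ and $|f|\le B$ on $|z|=r_2$. Then $f$ has at most $Z$ zeros in $|z|\le r_1$, counted with multiplicity. Moreover, for $0<\delta\le1$ the set $\{|z|\le r_1:|f(z)|<c\delta^Z\}$ is covered by $Z$ discs of radius $\delta$.*

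*Proof.* Fix $r\in(r_1,r_2)$. Jensen's formula bounds the number of zeros $z_i$ in $|z|\le r$ by some $Z$. By the maximum principle, $g=f/\prod(z-z_i)$ satisfies $|g|\le B':=B(r_2-r)^{-Z}$ on $|z|\le r_2$. Also $|g(0)|\ge1$. Harnack's inequality for $\log(B'/|g|)$ on $|z|<r$ gives $|g|\ge c$ on $|z|\le r_1$. ∎

Consider square matrices of size at most $s$ whose entries are integer polynomials of degree at most $n$ with coefficients in $[-s,s]$. Let $\mathcal P(n,s)$ be the set of their determinants that are **not divisible by $X^s$**. Call $\lambda\in(0,1)$ *generic* if for every $s$ there is $R$ such that $|P(\lambda)|\ge e^{-Rn}$ for all large $n$ and all $P\in\mathcal P(n,s)$.

**Lemma 3.2.** *The set of non-generic $\lambda$ has Hausdorff dimension $0$.*

*Proof.* Fix $s$ and a compact interval $J\subset(0,1)$. Each $P\in\mathcal P(n,s)$ equals $X^if$ with $i<s$ and $|f(0)|\ge1$. On a circle $|z|=r_2<1$ the matrix entries are at most $s/(1-r_2)$ in modulus. So $f$ is bounded there independently of $n$ and $P$.

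By Lemma 3.1, for large $n$ the set $\{\lambda\in J:|P(\lambda)|<e^{-Rn}\}$ is covered by $Z$ intervals of length $O(e^{-Rn/Z})$. Moreover $\#\mathcal P(n,s)\le e^{Cn}$, where $C,Z$ do not depend on $R$. The points that lie in such a set for infinitely many $n$ therefore form a set of dimension at most $CZ/R$. Let $R\to\infty$, and take a countable union over $s$ and $J$. ∎

## 4. Counting in thin slices

Let $D\subset\mathbb Z$ be a finite Sidon set, let $\mathcal D\subset D^L$ be a set of $N\geq1$ words, and let $\lambda$ be generic. Identify a word or sequence $u$ over $D$ with $u(X)=\sum u_iX^{i-1}$. We apply §2 with
$$\mathcal A=\mathcal D^k,\qquad\rho=\lambda^L,\qquad t_{(u^1,\dots,u^k)}=(u^1(\lambda),\dots,u^k(\lambda)).$$
A word $w\in\mathcal A^n$ is then an array with $k$ rows $w^1,\dots,w^k$ and $nL$ columns, grouped into $n$ *blocks* of $L$ columns. We have $S(w)=(w^j(\lambda))_j$. Put $\mathbf 1=(1,\dots,1)$ and $\psi(t)=t^{-1}\log(et|D|)$.

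**Proposition 4.1.** *Let $V\subset\mathbb R^k$ be a subspace of dimension $r$, and put $\gamma(R)=\limsup_n\frac1n\log N_V(n,\rho^{Rn})$. For all large $R$ the following hold.*

1. *$\gamma(R)\le r\log N$.*
2. *Given integers $r_0,t\ge2$, there is $k_0=k_0(D,L,r_0,t)$ such that, if $k\ge k_0$, $r\le r_0$, and $V$ contains both $\mathbf 1$ and a vector with distinct coordinates, then*
$$\gamma(R)\le(r-1)\log N+L\psi(t).$$

*Proof.* Let $s=\max\{1,\,rL,\,2(\max D-\min D)\}$. By genericity, for all large $R$,
$$\min_{P\in\mathcal P(nL,s)}|P(\lambda)|\big/\rho^{(R-1)n}\longrightarrow\infty\qquad(n\to\infty).\tag{4.1}$$
Fix such an $R$, let $n$ be large, and let $\mathcal F\subset\mathcal A^n$ be a set of arrays whose images lie within $\rho^{Rn}$ of one translate of $V$. For $J\subset\{1,\dots,k\}$, let $r(J)$ be the dimension of the projection of $V$ to $\mathbb R^J$.

**Step 1: an array in $\mathcal F$ is determined by its rows in $J$ and $r-r(J)$ further rows.** Add $r-r(J)$ indices to $J$ so that the coordinate projection becomes injective on $V$. If $w,\tilde w\in\mathcal F$ agree in all these rows, then $|S(w)-S(\tilde w)|=O(\rho^{Rn})$. A nonzero difference $w^j-\tilde w^j$ would equal $X^iP$ with $i<nL$ and $P\in\mathcal P(nL,s)$, contradicting (4.1). So $w=\tilde w$.

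Taking $J=\emptyset$ proves (1). Now assume the hypotheses of (2). Then $r(J)\ge2$ whenever $|J|\ge2$.

**Step 2: few rows determine the next block.** Let $|J|\ge2$. Let $\mathcal Z_J\subset\mathbb Z[X]^J$ consist of the vectors
$$z=X^{-iL}(w^j-\tilde w^j)_{j\in J},$$
where $0\le i<n$ and $w,\tilde w\in\mathcal F$ agree in the first $i$ blocks of all rows in $J$. We claim:

> $(*)$ For each $j_0\in J$ there is $B\subset J\setminus\{j_0\}$ with $|B|=r(J)-1$ and the following property. If $z$ is in the $\mathbb Q$-span of $\mathcal Z_J$ and $z_j\equiv z_{j_0}\pmod{X^L}$ for all $j\in B$, then this congruence holds for all $j\in J$.

Put $\hat z=(z_j-z_{j_0})_{j\in J\setminus\{j_0\}}$, and form the matrix with columns $\hat z$, $z\in\mathcal Z_J$. The vectors $\hat z(\lambda)$ are bounded. Since $\mathbf 1\in V$, they lie within $O(\rho^{(R-1)n})$ of a subspace of dimension $r(J)-1$. So every minor of size $r(J)$ is $O(\rho^{(R-1)n})$ at $\lambda$. By (4.1) it is divisible by $X^s$, and hence by $X^{r(J)L}$.

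Let $\operatorname{ord}$ denote order of vanishing at $X=0$. Among all minors of sizes $e=0,1,\dots,r(J)$, choose a minor $\Delta$ minimizing $\operatorname{ord}\Delta-eL$, with $e$ least in case of ties. The empty minor equals $1$ and gives the value $0$, while minors of size $r(J)$ give nonnegative values. So $e<r(J)$. Let $B$ be the set of rows of $\Delta$.

Suppose that $z$ is in the span, that $\operatorname{ord}\hat z_j\ge L$ for $j\in B$, and that $\operatorname{ord}\hat z_{j_1}<L$ for some $j_1$. Border $\Delta$ with the row $j_1$ and the column $\hat z$. By linearity in that column and the choice of $\Delta$, the resulting determinant has order at least $\operatorname{ord}\Delta+L$. On the other hand it equals
$$\pm\hat z_{j_1}\Delta+\sum_{j\in B}\pm\hat z_j\Delta_j,$$
where the $\Delta_j$ are minors of size $e$, so that $\operatorname{ord}\Delta_j\ge\operatorname{ord}\Delta$. This sum has order less than $\operatorname{ord}\Delta+L$, a contradiction. Enlarging $B$ if necessary proves $(*)$.

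**Step 3: nested sets of rows.** Let $Q=|D-D|^L$. By $(*)$, the residue modulo $X^L$ of $z\in\mathcal Z_J$ is determined by the residues of $r(J)$ fixed coordinates. So at most $Q^{r_0}$ residues occur.

Call $j,j'\in J$ equivalent if $z_j\equiv z_{j'}\pmod{X^L}$ for all $z\in\mathcal Z_J$. There are at most $\Theta=Q^{Q^{r_0}}$ classes. Let $J^*$ be a largest class. Put
$$k_0=2\Theta^t,\qquad J_0=\{1,\dots,k\},\qquad J_{a+1}=J_a^*\quad(0\le a<t).$$
Then $J_0\supset J_1\supset\dots\supset J_t$, and all these sets have at least two elements.

Call a column of an array *$a$-exceptional* if it is constant on $J_{a+1}$ but not on $J_a$. A column is $a$-exceptional for at most one $a$. Hence $\mathcal F=\bigcup_{a<t}\mathcal F_a$, where $\mathcal F_a$ consists of the arrays in $\mathcal F$ with at most $nL/t$ columns that are $a$-exceptional.

**Step 4: saving one row.** Fix $a$, put $J=J_a$, choose $j_0\in J^*$, and take $B$ from $(*)$. Note that $B\ne\emptyset$. We claim that the rows in $J$ of an array in $\mathcal F_a$ are determined by the following data:

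* its rows in $B$;
* the positions of its $a$-exceptional columns;
* the digits of row $j_0$ in those columns.

Let $w,\tilde w$ have the same data, and suppose inductively that their rows in $J$ agree in the first $i$ blocks. Consider a column of block $i+1$, with entries $c_j$ in $w$ and $\tilde c_j$ in $\tilde w$. By the definition of $J^*$, the difference $c_j-\tilde c_j$ is the same for all $j\in J^*$.

Suppose this difference is nonzero. Since $D$ is a Sidon set, both $c$ and $\tilde c$ are constant on $J^*$. The column is not $a$-exceptional, because $c_{j_0}\ne\tilde c_{j_0}$. So $c$ and $\tilde c$ are constant on $J$. They agree on $B$, hence at $j_0$, a contradiction.

Thus row $j_0$ agrees in block $i+1$. By $(*)$, so do all rows in $J$. This proves the claim.

There are at most $(et|D|)^{nL/t}$ ways to choose at most $nL/t$ columns and a digit in each. With Step 1 we obtain
$$|\mathcal F_a|\le N^{(r(J)-1)n}\cdot e^{nL\psi(t)}\cdot N^{(r-r(J))n}=N^{(r-1)n}e^{nL\psi(t)}.$$
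Summing over $a<t$ proves (2). ∎

**Corollary 4.2.** *Suppose $\log N\le\alpha\chi$ with $0<\alpha<1$. Let $r_0=\lfloor2/(1-\alpha)\rfloor$ and $k\ge k_0(D,L,r_0,t)$. If $W$ is spanned by $\mathbf 1$ and a vector with distinct coordinates, then*
$$\beta(W)\le\log N+L\psi(t).$$

*Proof.* Take $V\supset W$ from Proposition 2.1, and let $r=\dim V$. By Proposition 4.1(1),
$$(r-2)\chi\le\beta(V)\le r\log N\le r\alpha\chi,$$
so $r\le r_0$. Proposition 4.1(2) now gives
$$\beta(W)\le(r-1)\log N+L\psi(t)-(r-2)\chi\le\log N+L\psi(t).\qquad∎$$

## 5. The upper bounds

### Proof of Theorem C

We may assume $\alpha:=h(\Sigma)/\log a+\varepsilon/3<1$. Choose $L$ so that the set $\mathcal D$ of words of length $L$ in $\Sigma$ satisfies $\log|\mathcal D|\le\alpha L\log a$. Choose $t$ with $\psi(t)\le(\varepsilon/3)\log a$, and let $k=k_0$ be as in Corollary 4.2. Then for every generic $\lambda\in\Lambda:=[1/b,1/a]$ and every plane $W$ as in that corollary,
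$$\beta(W)\le(\alpha+\varepsilon/3)L\log a.\tag{5.1}$$

**Reduction to distinct derivatives.** By Lemma 3.1 there is $Z$ such that the difference of two distinct sequences in $D^{\mathbb N}$, viewed as a power series, vanishes to order at most $Z$ at each point of $\Lambda$. Put $K=k^Z$ and $\partial=X\frac{d}{dX}$.

Suppose $K$ distinct sequences $\omega$ take the same value at $\lambda\in\Lambda$. Then the $K$ vectors $(\partial\omega(\lambda),\dots,\partial^Z\omega(\lambda))$ are distinct. Split the sequences successively according to the coordinates of these vectors. Since $K>(k-1)^Z$, some class splits into at least $k$ parts. So there are $\nu\ge0$ and $k$ of the sequences for which the values $\partial^\nu\omega(\lambda)$ coincide and the values $\partial^{\nu+1}\omega(\lambda)$ are distinct.

Fix $\nu$ and $n_0$. For an infinite array $w$ with rows $w^1,\dots,w^k\in D^{\mathbb N}$, put $F_w=(\partial^\nu w^j)_j$. Let $\mathcal E$ be the set of pairs $(\lambda,w)$ such that:

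* $\lambda\in\Lambda$ is generic;
* all blocks of $w$ after the first $n_0$ lie in $\mathcal A=\mathcal D^k$;
* $F_w(\lambda)\in\mathbb R\mathbf 1$, and $F_w'(\lambda)$ has distinct coordinates.

There are countably many pairs $(\nu,n_0)$, and $\mathcal E$ is a separable metric space. In view of Lemma 3.2, it suffices to show that every $(\lambda_0,w_0)\in\mathcal E$ has a neighbourhood in $\mathcal E$ whose projection to $\Lambda$ has dimension at most $\alpha':=\alpha+2\varepsilon/3$.

**Linearization.** Let $v=F'_{w_0}(\lambda_0)$ and $W=\operatorname{span}(\mathbf 1,v)$. Define $\rho$, $S$, $C_0$ and $N_W$ using $\lambda_0$. By (5.1) and (2.1) there is $l$ with
$$N_W\big(l,(2C_0+1)\rho^l\big)\le a^{\alpha'lL}.\tag{5.2}$$
For $n_1>n_0$, let $\mathcal N$ be the set of $(\lambda,w)\in\mathcal E$ such that $|\lambda-\lambda_0|<1/n_1$ and $w$ agrees with $w_0$ in the first $n_1$ blocks. Below, $o(1)$ tends to $0$ as $n_1\to\infty$, uniformly in the other choices.

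Let $(\lambda,w),(\tilde\lambda,\tilde w)\in\mathcal N$ have the same first $n\ge n_1$ blocks, followed by tails $w_+,\tilde w_+\in\mathcal A^{\mathbb N}$. By dominated convergence, $\sum_{i\ge0}|(1+\frac i{nL})^\nu\lambda^i-\lambda_0^i|=o(1)$. Hence
$$F_{\tilde w}(\lambda)-F_w(\lambda)=(nL)^\nu\lambda^{nL}\big(S(\tilde w_+)-S(w_+)+o(1)\big).$$
By the joint continuity of $F'_w(\lambda)$,
$$F_{\tilde w}(\lambda)-F_{\tilde w}(\tilde\lambda)=(\lambda-\tilde\lambda)(v+o(1)).$$
The two left sides differ by an element of $\mathbb R\mathbf 1$, and $v\notin\mathbb R\mathbf 1$. For large $n_1$ we deduce first that
$$|\lambda-\tilde\lambda|\le C(nL)^\nu\lambda^{nL}\le C(nL)^\nu a^{-nL},\tag{5.3}$$
with $C$ independent of $n$ and $n_1$. It then follows that $\operatorname{dist}(S(\tilde w_+)-S(w_+),W)=o(1)$. Fix $n_1$ so large that this distance is always at most $\rho^l$.

By (5.2), given the first $n$ blocks of an array occurring in $\mathcal N$, there are at most $a^{\alpha'lL}$ possibilities for the next $l$ blocks. So for $n\in n_1+l\mathbb N$ there are at most $a^{\alpha'nL}$ possibilities for the first $n$ blocks. By (5.3), each confines $\lambda$ to a set of diameter at most $C(nL)^\nu a^{-nL}$. Hence the projection of $\mathcal N$ has dimension at most $\alpha'$. ∎

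### Proof of Theorems B(1) and A

An expansion is *greedy* if it is the lexicographically largest expansion of its value, and *lazy* if it is the smallest. Directly from the definition,
$$\omega\text{ is greedy}\iff\pi_q(\sigma^n\omega)<1\text{ whenever }\omega_n=0.\tag{5.4}$$
Also, $\omega$ is lazy if and only if $\bar\omega=(1-\omega_i)$ is greedy. A sequence lies in $\mathbf U_q$ if and only if it is both greedy and lazy. So $\mathbf U_q$ is shift-invariant and increases with $q$.

The set of expansions of a number $x$ is compact. If it has fewer than $2^{\aleph_0}$ points, then it is countable and its isolated points are dense. If it also has at least $K$ points, then it has at least $K$ isolated points. An isolated expansion is the only expansion of $x$ with a certain prefix, so it has a tail in $\mathbf U_q$. Consequently, for $1<a'<b'<2$,
$$\mathcal B_{\ge K}\cap[a',b']\subset E_K,$$
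where $E_K$ is defined as in Theorem C for $D=\{0,1\}$, $\Sigma=\overline{\mathbf U_{b'}}$ and the interval $[a',b']$.

Let $d_*=\max_{[a,b]}d$ and $0<2\varepsilon<1-d_*$. By (F), we can divide $[a,b]$ into finitely many intervals $[a',b']$ with $h(\mathbf U_{b'})/\log a'\le d_*+\varepsilon$. By Theorem C, for large $K$ the union $E$ of the corresponding sets $E_K$ has dimension at most $d_*+2\varepsilon<1$. This proves Theorem B(1).

Each $E_K$ is a countable union of compact sets: for each $n$, require that the $K$ sequences have distinct prefixes of length $n$ and $n$-th shifts in $\Sigma$. Since $E$ is null, it is therefore meagre. Theorem A follows on taking $a=3/2$, because for $q\le3/2$ every number has one or continuum many expansions [EJK]. ∎

## 6. The lower bound: proof of Theorem B(2)

Fix $q_0\in(a,b)$ and bases $a<p<p_1<q_0<p_2<b$. Put
$$\mathbf H=\{\eta:\eta_1=1,\ 0\eta\in\mathbf U_p\}.$$
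All but countably many sequences of $\mathbf U_p$ have a tail in $\mathbf H$, so $\dim_H\pi_p(\mathbf H)=d(p)$. To each $\eta\in\mathbf H$ we will attach a base $q(\eta)\in\mathcal B_k\cap[p_1,p_2]$.

For $q>q_T$ we use the following criterion and its reflection for lazy sequences.

> **(G)** A sequence is greedy if it contains no $0111$. It is also greedy if it has the form $u0\eta$, where $0\eta$ is greedy and the word $u$ contains no $0111$.

Both statements follow from (5.4). For the first, a sequence with no $111$ has value at most $\pi_q((110)^\infty)<1$. For the second, use backward induction over the zeros of $u$ and the inequality $q^{-1}+q^{-2}+q^{-3}<1$.

**Step 1: a double point.** We recall an argument from [Si]. Let $\lambda=1/q_0$, and let $\mathcal K$ be the image under $\pi_{q_0}$ of the sequences containing neither $0111$ nor $1000$. These sequences are unique expansions by (G), so $\pi_{q_0}$ preserves their order.

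The gap of $\mathcal K$ between two cylinders $u0$ and $u1$ has length $\lambda^{|u|}(\lambda-\lambda^2-\lambda^3)/(1-\lambda^3)$. Each of these cylinders has diameter at least $\lambda^{|u|+3}/(1-\lambda^3)$ and contains only shorter gaps. So $\mathcal K$ has thickness at least $\lambda^2/(1-\lambda-\lambda^2)>1$.

Newhouse's gap lemma [PT, Ch. 4] says that two Cantor sets of thickness greater than $1$ intersect unless one lies in a component of the complement of the other. Since $\mathcal K$ has convex hull $[0,1/(q_0-1)]$, it meets $\mathcal K+1$. Thus there are sequences $c,c'$, containing neither $0111$ nor $1000$, with
$$\pi_{q_0}(c)-\pi_{q_0}(c')=1.$$

As $\pi_{q_0}(c)\ge1$, the sequence $c$ contains $111$, and so begins with $111$. By reflection, $c'$ begins with $000$. For $\lambda\in[0.5,0.55]$ the derivative of $\sum(c_i-c'_i)\lambda^i$ is therefore at least
$$2(1+2\lambda+3\lambda^2)-(1-\lambda)^{-2}>0.$$
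Hence $q\mapsto\pi_q(c)-\pi_q(c')$ is strictly monotone on $[q_T,2]$.

**Step 2: five words.** For large $n$ put
$$u=c_1\cdots c_n\,\bar c_n\,10,\qquad v=c'_1\cdots c'_n\,\bar c'_n\,10,\qquad A=101v,\qquad B=100u.$$
The words $u,v$ contain neither $0111$ nor $1000$. So $A$ contains no $111$, and $B$ contains no $000$.

Write $A=101\,0^jv'$, where $j\ge3$ and $v'$ begins with $1$. Define $A',C,C'$ by replacing the prefix $101\,0^j$ as follows, keeping $v'$.

| $j$ | $A$ | $A'$ | $C$ | $C'$ |
|---|---|---|---|---|
| $3i+1$ | $1010(000)^i$ | $1010(010)^i$ | $1010(100)^i$ | $1010(110)^i$ |
| $3i+2$ | $10100(000)^i$ | $10110(010)^i$ | $10100(100)^i$ | $10110(110)^i$ |
| $3i+3$ | $101000(000)^i$ | $110010(010)^i$ | $101100(100)^i$ | $110110(110)^i$ |

All five words have the same length, begin with $1$ and end with $0$. The words $A',C,C'$ contain neither $000$ nor $111$. Digitwise,
$$A'-A=C'-C.\tag{6.1}$$

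**Step 3: the equation.** For $\eta\in\mathbf H$ consider the equation
$$\begin{cases}\pi_q(AC^\infty)=\pi_q\big(B(C')^{k-2}\eta\big)&\text{if }k\text{ is finite},\\[2pt] \pi_q(A^\infty)=\pi_q(B\eta)&\text{if }k=\aleph_0.\end{cases}$$
In either case it has the form
$$\pi_q(ue\eta)-\pi_q(ve')=1,\tag{6.2}$$
where the word $e$ and the sequence $e'$ do not depend on $\eta$. As $n\to\infty$, the left side converges to $\pi_q(c)-\pi_q(c')$ uniformly in $q$ and $\eta$. By Step 1 and the intermediate value theorem, we can fix $n$ so that (6.2) has a solution $q(\eta)\in[p_1,p_2]$ for every $\eta\in\mathbf H$.

**Step 4: $q=q(\eta)$ lies in $\mathcal B_k$.** Note that $0\eta\in\mathbf U_q$. First let $k$ be finite. For $1\le i\le k-1$ put
$$\omega^{(i)}=A^iC^\infty,\qquad\xi^{(i)}=B(A')^{i-1}(C')^{k-1-i}\eta.$$
By (6.1), the digitwise difference $\xi^{(i)}-\omega^{(i)}$ does not depend on $i$. So both sequences are expansions of the same number $x_i$.

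By (G), $\omega^{(i)}$ is greedy and $\xi^{(i)}$ is lazy. Hence every expansion of $x_i$ begins with $10$. Again by (G), $\sigma^3\xi^{(i)}\in\mathbf U_q$, so exactly one expansion of $x_i$ begins with $100$. The expansions beginning with $101$ correspond to the expansions of $\pi_q(\sigma^3\omega^{(i)})$.

* For $i=1$ there is exactly one of these, since $vC^\infty\in\mathbf U_q$.
* For $i\ge2$ this number has greedy expansion $v\omega^{(i-1)}$ and lazy expansion $v\xi^{(i-1)}$. So its expansions are exactly $v$ followed by an expansion of $x_{i-1}$.

By induction $x_i$ has exactly $i+1$ expansions. In particular $x_{k-1}$ has exactly $k$.

For $k=\aleph_0$ put $x=\pi_q(A^\infty)=\pi_q(B\eta)$. The same argument shows that an expansion of $x$ is either $B\eta$, or $A$ followed by an expansion of $x$. So the expansions of $x$ are exactly $A^\infty$ and $A^iB\eta$ for $i\ge0$.

**Step 5: dimension.** Suppose $\eta,\tilde\eta\in\mathbf H$ first differ at position $i$, with $\tilde\eta_i=0$. For $q\in[p_1,p_2]$, (5.4) gives
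$$\pi_q(\sigma^i\tilde\eta)\le(p/q)\,\pi_p(\sigma^i\tilde\eta)<p/p_1.$$
Hence $\pi_q(\eta)-\pi_q(\tilde\eta)\ge(1-p/p_1)p_2^{-i}$. The left side of (6.2) is Lipschitz in $q$, uniformly in $\eta$. Therefore $|q(\eta)-q(\tilde\eta)|\ge c_*p_2^{-i}$ for a constant $c_*>0$.

Since $|\pi_p(\eta)-\pi_p(\tilde\eta)|=O(p^{-i})$, the map $q(\eta)\mapsto\pi_p(\eta)$ is well defined and Hölder with exponent $\log p/\log p_2$. So
$$\dim_H(\mathcal B_k\cap[a,b])\ge\frac{\log p}{\log p_2}\,d(p).$$
Let $p,p_2\to q_0$, and take the supremum over $q_0\in(a,b)$. The continuity of $d$ completes the proof. ∎

## 7. What remains open

The Sidon property is used only in Step 4 of Proposition 4.1. It fails for the alphabets $\{0,\dots,M\}$ with $M\ge2$, and we do not prove Theorem A for them. The proof also gives a very large $K$. The true growth rate of the optimal $K$ as $b\to2$ is not determined here.
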